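\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{paralist}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\xx}{\mathfrak{x}}
\newcommand{\p}{\partial}
\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}

\begin{document}

\title{Quasihomogeneity of functions relative to a divisor}
\author{Claude}
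\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an arbitrary hypersurface singularity and a function with a critical point are simultaneously quasihomogeneous if their Bruce--Roberts Milnor and Tjurina numbers are finite and equal.
This fails in higher codimension and for functions without critical point.
\end{abstract}

\maketitle

\section{Introduction}

Bivi\`a-Ausina, Kourliouros and Ruas (see \cite{BKR24}) compare the Milnor and Tjurina numbers of a function $f$ relative to an analytic germ $X$.
The two numbers agree if $f$ and $X$ are quasihomogeneous in the same coordinates and with the same weights.
In the absence of $X$ the converse is a classical theorem of K.~Saito (see \cite{Sai71}).
They propose a relative version of this theorem and prove it under restrictions on the singularity type of the pair $(f,X)$.
The result below decides the problem.
The relative version is false in general, but it holds for every hypersurface $X$, whatever its singularities, provided that $f$ has a critical point.

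Let $\cO$ be the local ring of $(\CC^n,0)$ and $\mm$ its maximal ideal.
For a reduced analytic germ $X\subsetneq(\CC^n,0)$ denote by $\Theta_X\subseteq\Der_\CC(\cO)$ the module of logarithmic derivations, which are those preserving the ideal $I_X$.
The \emph{Bruce--Roberts Milnor and Tjurina numbers} of $f\in\mm$ are (see \cite{BR88,BKR24})
\[
\mu_X(f)=\dim_\CC\cO/\Theta_X(f),\quad
\tau_X(f)=\dim_\CC\cO/(\Theta_X(f)+\ideal{f}).
\]
The pair $(f,X)$ is called \emph{quasihomogeneous} if there are coordinates with positive rational weights for which $f$ and a system of generators of $I_X$ are homogeneous.

\begin{thm}\label{main}
Let $X\subsetneq(\CC^n,0)$ be a reduced analytic germ and $f\in\mm$ such that $0<\mu_X(f)<\infty$.
\begin{asparaenum}[(a)]

\item\label{ma} Suppose that $f\in\mm^2$, and that $X$ is a hypersurface or the Hessian of $f$ at $0$ has rank at most $1$.
Then $\mu_X(f)=\tau_X(f)$ if and only if $(f,X)$ is quasihomogeneous.

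\item\label{mb} Neither of these two hypotheses can be omitted.
There is a non-quasihomogeneous pair with $\mu_X(f)=\tau_X(f)$ where $X\subseteq(\CC^6,0)$ is a free divisor and $f$ is linear.
There are also such pairs where $X\subseteq(\CC^3,0)$ is a complete intersection curve and $f\in\mm^2$ has Hessian of rank $2$ or $3$.

\end{asparaenum}
\end{thm}

We prove part~\eqref{mb} in \S\ref{s2}.
Part~\eqref{ma} is established for formal power series in \S\ref{s3} and \S\ref{s4}, and for convergent ones in \S\ref{s5}.

A hypersurface is \emph{holonomic} if its logarithmic stratification is locally finite (see \cite[(3.8)]{Sai80}).
In \S\ref{s6} we deduce a numerical criterion for this class of possibly non-isolated singularities.

\begin{cor}\label{cor}
A holonomic hypersurface $X$ is quasihomogeneous if and only if $\mu_X(f)=\tau_X(f)<\infty$ for some $f\in\mm^2$.
\end{cor}

\begin{rmk}\
\begin{enumerate}[(a)]

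\item The passage from an equation $\theta(f)=f$ to a system of weights goes back to Saito, as does the pairing of weights $\le0$ with weights $\ge1$ by the Hessian (see \cite{Sai71}).
If $f\in\mm^3$, then these weights are automatically positive.
We claim no novelty in this case, nor for isolated hypersurface singularities $X$ (compare \cite{BKR24}).

\item In general the weights need not be positive.
Saito splits off a quadratic form from $f$ and changes the weights of its variables.
Such a change need not respect $X$.
The main step here is Proposition~\ref{product}, which shows that a hypersurface $X$ is necessarily a product along these variables.

\end{enumerate}
\end{rmk}

\section{Euler derivations and Saito's freeness criterion}\label{s2}

The \emph{linear part} of a derivation in $\mm\Der_\CC(\cO)$ is the induced endomorphism of $\mm/\mm^2$.
If $(f,X)$ is quasihomogeneous, then a multiple of the Euler derivation is an element
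\begin{equation}\label{euler}
E\in\Theta_X\cap\mm\Der_\CC(\cO)\quad\text{with}\quad E(f)=f
\end{equation}
whose linear part is invertible.
In particular, $f\in\Theta_X(f)$ and hence $\mu_X(f)=\tau_X(f)$.

Saito's freeness criterion (see \cite[(1.8)]{Sai80}) states that $n$ logarithmic derivations of a hypersurface $X$ form a basis of $\Theta_X$ if the determinant of their coefficients is a reduced equation of $X$.

On $\CC^6$ with coordinates $x_1,x_2,u_1,u_2,v_1,v_2$ set
\[
\ell_u=u_1x_1+u_2x_2,\quad\ell_v=v_1x_1+v_2x_2.
\]
Both functions are annihilated by the derivations
\begin{gather*}
\delta_1=x_2\p_{u_1}-x_1\p_{u_2},\quad
\delta_2=x_2\p_{v_1}-x_1\p_{v_2},\\
D_{ij}=x_j\p_{x_i}-u_i\p_{u_j}-v_i\p_{v_j},\quad i,j\in\{1,2\},
\end{gather*}
and are eigenvectors of
\[
\delta_3=u_1\p_{u_1}+u_2\p_{u_2},\quad
\delta_4=v_1\p_{v_1}+v_2\p_{v_2}.
\]

\begin{proof}[Proof of Theorem~\ref{main}.\eqref{mb}]
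Let $X$ be defined by $g=(x_2^2-x_1^3)\ell_u\ell_v$.
Then $\delta_1,\dots,\delta_4$ and
\[
\delta_5=2D_{11}+3D_{22},\quad\delta_6=2D_{12}+3x_1D_{21}
\]
are logarithmic.
Their coefficient matrix is block triangular with determinant $\pm6g$.
So $X$ is free with basis $\delta_1,\dots,\delta_6$.
Applying this basis to $f=u_2+v_1+v_2$ gives
\begin{gather*}
-x_1,\quad x_2-x_1,\quad u_2,\quad v_1+v_2,\\
-3u_2-2v_1-3v_2,\quad-2u_1-2v_1-3x_1v_2.
\end{gather*}
These six elements form a basis of $\mm/\mm^2$.
Hence $\mu_X(f)=\tau_X(f)=1$.
Let $E=\sum_ic_i\delta_i$ satisfy $E(f)=f$.
Since $f=\delta_3(f)+\delta_4(f)$, the value of $(c_1,\dots,c_6)$ at $0$ is $(0,0,1,1,0,0)$.
All $\delta_i$ vanish at $0$, so $E$ has the same linear part as $\delta_3+\delta_4$.
It is not invertible and $(f,X)$ is not quasihomogeneous.

For the second claim let $k\in\{2,3\}$ and consider
\[
I_X=\ideal{x,z(z-y^k)}\subseteq\CC\{x,y,z\},\quad f=xz+y^k.
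\]
The logarithmic derivations $x\p_z$, $\frac1ky\p_y+z\p_z$ and $z(z-y^k)\p_x$ send $f$ to $x^2$, $f$ and $z^2(z-y^k)$.
Thus $0<\mu_X(f)=\tau_X(f)<\infty$.
Let $E$ be as in \eqref{euler}.
It preserves $I_X$ and the ideals of both branches of $X$.
So there are $\lambda,\alpha,\beta\in\cO$ such that
\[
E(x)\equiv\lambda x\mod\mm^2,\quad E(z)=\alpha x+\beta z.
\]
On the branch $x=z-y^k=0$ we have $f=z$ and hence $E(z)=z$.
This gives $\beta(0)=1$.
Comparing coefficients of $xz$ in $E(f)=f$ yields $\lambda(0)+\beta(0)=1$.
So $\lambda(0)=0$ and the linear part of $E$ is not invertible.
\end{proof}

\section{The generalized principal ideal theorem}\label{s3}

The next lemma is a special case of a theorem of Eisenbud and Evans (see \cite{EE76}).
We include a direct proof.

\begin{lem}\label{pit}
Let $A=\CC[[x_1,\dots,x_a]]$, $N\subseteq A^b$ a submodule of rank $r$ and $\varphi_1,\dots,\varphi_b\in\mm_A$.
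If the ideal $\varphi(N)=\{\sum_k\varphi_kv_k\mid v\in N\}$ has finite colength, then $r\ge a$.
\end{lem}

\begin{proof}
Let $K$ be the fraction field of $A$ and $\xi=\xi_1,\dots,\xi_b$ new variables.
The linear forms $\sum_k\xi_kv_k$ for $v\in N$ generate a prime ideal of height $r$ in $K[\xi]$.
Its contraction $\pp$ to $A[\xi]$ has height $r$ and lies in $\ideal{\xi}$, hence in $\nn=\ideal{\mm_A,\xi}$.
The ring $(A[\xi]/\pp)_\nn$ therefore has dimension $a+b-r$.
The ideal $\pp+\ideal{\xi_1-\varphi_1,\dots,\xi_b-\varphi_b}$ lies in $\nn$ and contains $\varphi(N)$.
So it is $\nn$-primary, and Krull's theorem gives $a+b-r\le b$.
\end{proof}

In the rest of this section and in \S\ref{s4} we use the following setup.
Let $R=\CC[[x,y,z]]$ be a formal power series ring in three possibly empty groups of variables, where $x=x_1,\dots,x_a$ and $z=z_1,\dots,z_b$.
The variables have rational weights
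\begin{equation}\label{weights}
\wt(x_i)\le0<\wt(y_j)<1\le\wt(z_k).
\end{equation}
A series is \emph{homogeneous} of weight $d$ if all its monomials have weight $d$.
We fix a homogeneous $f\in\mm_R^2$ of weight $1$ and an $R$-submodule $\Theta\subseteq\Der_\CC(R)$ such that $\Theta(f)$ has finite colength.

\begin{prp}\label{rank}
We have $a=b$, and the following hold.
\begin{enumerate}[(a)]

\item\label{ra} Both of the modules
\begin{align*}
N^-&=\{(\delta(z_k)|_{y=z=0})_k\mid\delta\in\Theta\}\subseteq\CC[[x]]^b,\\
N^+&=\{(\delta(x_i)|_{x=y=0})_i\mid\delta\in\Theta\}\subseteq\CC[[z]]^a
\end{align*}
have full rank.

\item\label{rb} The Hessian of $f$ with respect to $x,z$ is invertible at $0$.

\end{enumerate}
\end{prp}

\begin{proof}
The derivatives $\p_{x_i}f$ and $\p_{y_j}f$ have positive weight, so they vanish on $y=z=0$.
The image of $\Theta(f)$ in $\CC[[x]]$ is thus $\varphi(N^-)$ where $\varphi_k=\p_{z_k}f|_{y=z=0}$.
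The $\varphi_k$ have no constant term since $f\in\mm_R^2$.
By Lemma~\ref{pit}, $N^-$ has rank at least $a$.

The derivatives $\p_{y_j}f$ and $\p_{z_k}f$ have weight less than $1$ and no constant term, so they vanish on $x=y=0$.
The image of $\Theta(f)$ in $\CC[[z]]$ is thus $\psi(N^+)$ where $\psi_i=\p_{x_i}f|_{x=y=0}$.
By Lemma~\ref{pit}, $N^+$ has rank at least $b$.
Together the two bounds give $a=b$ and \eqref{ra}.

It follows that $\varphi$ and $\psi$ are systems of parameters of $\CC[[x]]$ and $\CC[[z]]$.
In characteristic zero their Jacobian determinants are non-zero.
Both are restrictions of the homogeneous series $H=\det(\p_{x_i}\p_{z_k}f)$.
As $H$ contains a monomial in $x$, it has weight at most $0$.
It also contains a monomial in $z$, which must then be constant.
So $H(0)\ne0$.
The derivatives $\p_{x_i}\p_{x_j}f$ and $\p_{z_k}\p_{z_l}f$ have non-zero weight and hence vanish at $0$.
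This proves \eqref{rb}.
\end{proof}

\section{Formal hypersurfaces}\label{s4}

We keep the setup of \S\ref{s3}.
In addition let $0\ne g\in R$ be homogeneous of weight $d$ such that $\Theta(g)\subseteq\ideal{g}$.
The two modules in Proposition~\ref{rank}.\eqref{ra} serve to eliminate first $z$ and then $x$ from $g$.

\begin{lem}\label{noz}
The series $g|_{x=0}$ does not depend on $z$.
\end{lem}

\begin{proof}
Pick a rational number $0<\omega<1$ which exceeds all $\wt(y_j)$.
Let $\nu$ be the weighted order on $R$ given by
\[
\nu(x_i)=0,\quad\nu(y_j)=\wt(y_j),\quad\nu(z_k)=\omega.
\]
Let $g_0\in\CC[[x]][y,z]$ be the initial form of $g$ with respect to $\nu$.

Fix $k$.
Since $N^-$ has full rank there are $\delta\in\Theta$ and $0\ne e\in\CC[[x]]$ such that
\[
\delta-e\p_{z_k}\in\sum_iR\p_{x_i}+\sum_jR\p_{y_j}+\sum_l\ideal{y,z}\p_{z_l}.
\]
Each derivation on the right lowers $\nu$ by strictly less than $\omega$.
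So the part of $\delta(g)$ of order $\nu(g)-\omega$ is $e\p_{z_k}g_0$.
It is zero because $\delta(g)\in\ideal{g}$.
Hence $g_0$ does not depend on $z$.

Let $x^\alpha y^\beta$ be a monomial of $g_0$.
By \eqref{weights},
\[
\nu(g)=\wt(y^\beta)=d-\wt(x^\alpha)\ge d.
\]
A monomial in $y,z$ of weight $d$ which involves $z$ has order less than $d$, since $\omega<1\le\wt(z_k)$.
Therefore it does not occur in $g$.
\end{proof}

We now follow the usual order by order trivialization of a deformation.
The rank of $N^+$ forces all obstructions to vanish.

\begin{prp}\label{product}
After adding to each $y_j$ a homogeneous element of $\ideal{x}$ of the same weight, $\ideal{g}$ is generated by a homogeneous $p\in\CC[[y]]$.
\end{prp}

\begin{proof}
By Lemma~\ref{noz}, $p=g|_{x=0}$ lies in $\CC[[y]]$.
Let $I\subseteq\CC[[y]]$ be the ideal generated by $p$ and its partial derivatives.
Suppose that for some $k\ge1$
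\[
g\equiv p+g_k\mod\ideal{x}^{k+1},\quad g_k=\sum_{|\alpha|=k}g_\alpha(y,z)x^\alpha.
\]
This is the case for $k=1$.
We claim that $g_\alpha\in I\CC[[y,z]]$ for all $\alpha$.

Since $N^+$ has full rank there are $\eta_1,\dots,\eta_a\in\Theta$ such that
\[
e=\det(\eta_i(x_j))\notin\ideal{x,y}.
\]
After multiplying by the adjugate matrix we may assume that $\eta_i=e\p_{x_i}+\eta_i'$, where $\eta_i'$ is an $R$-linear combination of the $\p_{y_j}$ and $\p_{z_l}$.
Then $\eta_i'$ preserves $\ideal{x}^k$ and $\eta_i'(p)\in IR$.
So both $\eta_i'(g)$ and $\eta_i(g)\in\ideal{g}$ lie in $IR+\ideal{x}^k$.
It follows that
\[
e\,\p_{x_i}g_k\in IR+\ideal{x}^k\quad\text{for all }i.
\]
The terms of degree $k-1$ in $x$ show that $e_0g_\alpha\in I\CC[[y,z]]$, where $e_0=e|_{x=0}\notin\ideal{y}$.

For every $m$ the ring
\[
\CC[[y,z]]/\ideal{I,\ideal{y}^m}=\CC[[z]]\otimes_\CC\CC[[y]]/(I+\ideal{y}^m)
\]
is a free $\CC[[z]]$-module.
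On it $e_0$ acts as a non-zero scalar plus a nilpotent endomorphism, and hence injectively.
Thus $g_\alpha$ vanishes in all these rings.
Krull's intersection theorem yields the claim.

By the claim we can write
\[
g_k=\kappa p+\sum_jb_j\p_{y_j}p,\quad\kappa,b_j\in\ideal{x}^k.
\]
Passing to homogeneous components, we arrange that $\kappa$ has weight $0$ and $b_j$ has weight $\wt(y_j)$.
Since $2k\ge k+1$, Taylor's formula gives
\[
g\equiv(1+\kappa)\,p(y+b)\mod\ideal{x}^{k+1}.
\]
Replace $y_j$ by $y_j+b_j$ and $g$ by $g/(1+\kappa)$.
This preserves the setup, and now $g\equiv p(y)$ modulo $\ideal{x}^{k+1}$.
So the step can be repeated with $k+1$ in place of $k$.
The coordinate changes and the products of the units converge $\ideal{x}$-adically.
In the limit $\ideal{g}=\ideal{p(y)}$.
\end{proof}

\begin{prp}\label{formal}
There are coordinates of $R$ with positive rational weights for which $f$ is homogeneous of weight $1$ and $\ideal{g}$ has a homogeneous generator.
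\end{prp}

\begin{proof}
Choose coordinates as in Proposition~\ref{product}.
By Proposition~\ref{rank}.\eqref{rb} the Morse lemma with parameters $y$ applies to $f$.
It replaces $x,z$ by coordinates $w_1,\dots,w_{2a}$ such that
\[
f=w_1^2+\dots+w_{2a}^2+q(y).
\]
The ideal $J=\ideal{w_1,\dots,w_{2a}}$ is also generated by the homogeneous series $\p_{x_i}f$ and $\p_{z_k}f$.
Since $f-q\in J$, each homogeneous component of $q$ of weight other than $1$ lies in $J\cap\CC[[y]]=0$.
So $q$ is homogeneous of weight $1$.
It remains to keep the weights of the $y_j$ and to give each $w_i$ the weight $\frac12$.
\end{proof}

\section{The Poincar\'e--Dulac theorem}\label{s5}

Let $R$ be the completion of $\cO$.
A derivation $\theta\in\mm_R\Der_\CC(R)$ has a semisimple part $\theta_s$, which induces the semisimple part of $\theta$ on each $R/\mm_R^m$.
In suitable formal coordinates
\[
\theta_s=\lambda_1t_1\p_{t_1}+\dots+\lambda_nt_n\p_{t_n},
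\]
where the $\lambda_i$ are the eigenvalues of the linear part of $\theta$ (see \cite{Sai71}).
If $\theta$ is convergent and all $\lambda_i$ are positive, then the $t_i$ can be chosen convergent by the Poincar\'e--Dulac theorem (see \cite[Ch.~5]{Arn88}).

An equation $\theta(f)=f$ implies $\theta_s(f)=f$.
On each $R/\mm_R^m$ the projections to the eigenspaces of $\theta_s$ are polynomials in $\theta$.
So an ideal $\fa$ with $\theta(\fa)\subseteq\fa$ contains the $\theta_s$-eigencomponents of its elements and is generated by eigenvectors of $\theta_s$.
If $\fa$ is principal, then one of them generates it by Nakayama's lemma.

\begin{proof}[Proof of Theorem~\ref{main}.\eqref{ma}]
One implication was noted in \S\ref{s2}.
For the other let $\theta\in\Theta_X$ with $\theta(f)=f$.
The Jacobian ideal of $f$ contains $\Theta_X(f)$, so $0$ is an isolated critical point of $f$.
If $\theta$ did not vanish at $0$, then in suitable coordinates $\theta=\p_{t_1}$ and $f=e^{t_1}f_0(t_2,\dots,t_n)$ with $f_0\in\mm^2$.
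This function is critical along the $t_1$-axis.
Therefore $\theta\in\mm\Der_\CC(\cO)$.

Choose formal coordinates $t_i$ in which $\theta_s$ is diagonal, and a $\QQ$-linear map $\rho\colon\CC\to\QQ$ with $\rho(1)=1$.
Set $\wt(t_i)=\rho(\lambda_i)$.
Then $f$ is homogeneous of weight $1$ and $I_XR$ has homogeneous generators.
Grouping the coordinates according to \eqref{weights}, we are in the setup of \S\ref{s3} with $\Theta=R\Theta_X$.
By flatness $\Theta$ is the module of all derivations of $R$ preserving $I_XR$.

If the Hessian of $f$ has rank at most $1$, then $a=b=0$ by Proposition~\ref{rank} and all weights are positive.
If $X$ is a hypersurface, then Proposition~\ref{formal} applies.
In both cases we obtain a formal Euler derivation $\hat E\in\Theta$ with $\hat E(f)=f$ which vanishes at $0$ and whose linear part has positive rational eigenvalues.

Let $M$ be the kernel of the map $\Theta_X\to\cO$, $\delta\mapsto\delta(f)$.
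By flatness $\hat E-\theta\in RM$, and $M$ is dense in $RM$.
So there is an $E\in\theta+M$ with $E\equiv\hat E$ modulo $\mm_R^2\Der_\CC(R)$.
It satisfies \eqref{euler} and has the same linear part as $\hat E$.
By the Poincar\'e--Dulac theorem $E_s$ is diagonal in convergent coordinates.
In these coordinates $f$ and generators of $I_XR$ are homogeneous for positive rational weights.
They are thus polynomials, and the latter generate $I_X$ by faithful flatness.
\end{proof}

\section{Holonomic hypersurfaces}\label{s6}

\begin{proof}[Proof of Corollary~\ref{cor}]
The condition is sufficient by Theorem~\ref{main}.\eqref{ma}.
Conversely let $X$ be homogeneous in coordinates $t_1,\dots,t_n$ with positive rational weights.
Choose exponents $m_i\ge2$ such that all $t_i^{m_i}$ have the same weight, and let $\Gamma$ be the span of these powers.
Epure and Schulze show that $V(\Theta_X(f))=\{0\}$ for generic $f\in\Gamma$, whenever $X$ is holonomic and $\Gamma\subseteq\mm$ is a finite dimensional vector space with $V(\Gamma)=\{0\}$ (see \cite[Thm.~1.1.(a)]{ES19}).
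For such an $f$ the pair $(f,X)$ is quasihomogeneous and $\mu_X(f)=\tau_X(f)<\infty$.
\end{proof}

The germs $X$ in \S\ref{s2} are quasihomogeneous by themselves.
For $f\notin\mm^2$ even this can fail.

\begin{exa}
With the notation of \S\ref{s2} and a further coordinate $s$, let $X\subseteq(\CC^7,0)$ be defined by
\[
g=\ell_u\ell_v+s^2h,\quad h=x_1^5+x_2^5+x_1^3x_2^3,
\]
and let $f=u_1+v_2+s$.
The singular locus of $g$ consists of the subspace $x=0$ and of a part of dimension $4$ given by $\ell_u=\ell_v=s=0$, $x\ne0$.
In particular, $g$ is reduced.
The derivation $\theta=\delta_3+\delta_4+s\p_s$ satisfies $\theta(g)=2g$ and $\theta(f)=f$.
Hence $\mu_X(f)=\tau_X(f)$.

To see that this number is finite, suppose that $P\ne0$ is a zero of $\Theta_X(f)$ near $0$.
By coherence $\delta(f)(P)=0$ for every logarithmic derivation $\delta$ defined at $P$.
Using $\delta_1$, $\delta_2$, $\delta_3-\delta_4$ and $\theta$ we find that $x=0$ and $u_1=v_2=-s/2$ at $P$.
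So $(u,v)\ne0$ at $P$.
By the symmetry $x_1\leftrightarrow x_2$, $u_1\leftrightarrow v_2$, $u_2\leftrightarrow v_1$ we may assume that $u\ne0$.

We work in the local ring at $P$ and set $\xx=\ideal{x_1,x_2}$.
Since $\p_{v_i}g=\ell_ux_i$, any congruence
\[
\sum_{i,j}a_{ij}x_j\p_{x_i}h\equiv\kappa h\mod\ell_u\xx^2
\]
yields a derivation $\delta$ with $\delta(g)=0$ and
\[
\delta\equiv\sum_{i,j}a_{ij}D_{ij}-\frac\kappa2s\p_s\mod\xx.
\]
By Nakayama's lemma $\xx^2\ideal{\p_{x_1}h,\p_{x_2}h}$ contains $\xx^7$, and hence $x_1^4x_2^2$ and $x_1^2x_2^4$.
Since $u\ne0$ it contains $x_1^3x_2^3$ modulo $\ell_u\xx^2$.
In view of $\sum_ix_i\p_{x_i}h=5h+x_1^3x_2^3$ we can therefore take $\kappa=5$ and $(a_{ij})$ congruent to the unit matrix modulo $\xx$.
Then $\delta(f)(P)=-3s/2$.
It follows that $s=u_1=v_2=0$ and $u_2\ne0$ at $P$.
Now $\xx=\ideal{x_1,\ell_u}$ and $\xx^5=\ideal{h}+\ell_u\xx^4$.
So we can also take $a_{21}=1$ and all other $a_{ij}=0$.
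This gives the contradiction $\delta(f)(P)=-u_2\ne0$.

Finally let $E\in\Theta_X$ be arbitrary.
Its components $E_{-1},E_0,\dots$ with respect to the grading by $\theta$ are again logarithmic.
We have $E_{-1}(g)=0$, which makes $E_{-1}$ a combination of $\delta_1$ and $\delta_2$.
Thus $E(f)\in\mm$ and $\mu_X(f)>0$.

The component $E_0$ is the sum of a derivation $\eta$ of $\CC\{x\}$ and a $\CC\{x\}$-linear vector field in $u,v,s$.
It follows that $\eta$ preserves the ideal $h\xx^4$ of $3\times3$ minors of $g$, viewed as a quadratic form in $u,v,s$.
It then preserves the radical, so $\eta(h)=\lambda h$ for some $\lambda\in\CC\{x\}$.
Comparing terms of degree at most $5$ shows that
\[
\eta\equiv\frac{\lambda(0)}5(x_1\p_{x_1}+x_2\p_{x_2})\mod\xx^2.
\]
The coefficient of $x_1^3x_2^3$ gives $\frac65\lambda(0)=\lambda(0)$, and hence $\lambda(0)=0$.
Moreover $E$ preserves the ideal $\xx$ of a component of the singular locus.
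Thus $E(x_i)\equiv\eta(x_i)\equiv0$ modulo $\mm^2$.
No logarithmic derivation has an invertible linear part, and $X$ is not quasihomogeneous.
\end{exa}

\end{document}
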